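\documentclass[12pt,oneside,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dup}[2]{\langle#1,#2\rangle}
\newcommand{\Co}{\mathrm{Co}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sampling on Lie groups from a one-dimensional inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A15, 46E15, 94A20; Secondary 46E22}
\keywords{Sampling, reproducing kernel Banach spaces, Lie groups, oscillation estimates, coorbits}

\begin{abstract}
We give a short proof of Christensen's sampling theorem for reproducing kernel Banach spaces on Lie groups. The original proof bounds local oscillations by derivatives through a nested induction in which one-parameter subgroups are commuted past each other. We iterate an averaged form of the fundamental theorem of calculus instead. Every derivative then falls on the last factor of a product, so nothing has to be commuted, and in dimension $n$ only $2^n-1$ derivatives are needed. Banach frames, atomic decompositions and the sampling theorem for coorbit spaces follow.
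\end{abstract}

\maketitle

\section{Introduction}

A band-limited function on the line is determined by its values on a sufficiently dense separated set, and its norm is comparable to the norm of these values. In the language of Duffin and Schaeffer \cite{DS}, the point evaluations form a frame. The same question can be asked for a space $B_\phi=\{f\in B\mid f=f*\phi\}$, where $B$ is a solid Banach function space on a group $G$. One then looks for an equivalence
\begin{equation}\label{eq:goal}
  \|f\|_B\asymp\|\{f(x_i)\}\|_{B^\#},\qquad f\in B_\phi,
\end{equation}
with a sequence space $B^\#$ attached to $B$, and for a way to recover $f$ from the samples.

Feichtinger and Gr\"ochenig \cite{FG,Gr91} reduced such problems to showing that local oscillations are small, which they did for integrable kernels. Derivatives can take the place of integrability; see \cite{Gr92} for band-limited functions. F\"uhr and Gr\"ochenig \cite{FuG} treated Paley--Wiener subspaces of $L^2$ on stratified groups by means of a mean value theorem, Sobolev estimates and dilations. The general theorem is due to Christensen \cite{C}: on a Lie group of dimension $n$, if the right derivatives of order at most $n$ are bounded from $B_\phi$ to $B$, then \eqref{eq:goal} holds for all sufficiently dense relatively separated sets. He also obtained Banach frames and atomic decompositions, and these have been applied to Besov and Bergman spaces \cite{CMO,CGO}.

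The difficulty in \cite{C} lies in the oscillation estimate, Lemmas 3.3 and 3.4 there. It is proved by differentiating a product of exponentials in its inner factors. Each such derivative is moved to the end of the product by the adjoint representation, and an induction keeps track of the resulting terms. The later account \cite[Section 3]{CO2} follows the same route. One could instead apply the Sobolev embedding to the gradient, as in \cite{FuG}, but for general $B$ only local $L^1$ means are available, and this costs $n+1$ derivatives.

Our proof rests on the inequality
\begin{equation}\label{eq:1d}
  |g(0)|\le\frac1\epsilon\int_0^\epsilon\bigl(|g(t)|+\epsilon|g'(t)|\bigr)\,dt .
\end{equation}
Both terms on the right are evaluated at the moving point. We can therefore apply \eqref{eq:1d} to them again, at that point and in a new direction, and we only ever differentiate the last factor of a product. After $n$ steps a value of $f$ is bounded by an integral over a neighbourhood. Enlarging the neighbourhood makes the bound independent of the point, and this gives the oscillation estimate (Lemma~\ref{lem:main}). No commutation relation or embedding theorem is used. The hypotheses also become weaker: of the $n+n^2+\dots+n^n$ derivatives required in \cite{C}, we need only the $2^n-1$ whose indices increase strictly.

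The ingredients are classical. Inequality \eqref{eq:1d} is the Sobolev--Gallagher inequality from the large sieve \cite{Ga}, and iterating it in $\mathbb R^n$ is a familiar proof that $W^{n,1}\subseteq L^\infty$. One-dimensional identities were composed along the one-parameter subgroups of a Lie group by Dixmier and Malliavin \cite{DM}. The passage from oscillations to frames in Section~\ref{sec:sampling} is the method of \cite{FG,Gr91}, as adapted in \cite{C}. We give it in full, in a condensed form.

Theorems \ref{thm:osc}, \ref{thm:sampling} and \ref{thm:atomic} below contain Theorems 3.5, 3.7, 3.8, 3.10, 3.12 and 3.13 of \cite{C}. In the last section we deduce the sampling theorem for coorbit spaces \cite[Theorem 4.4]{C}. The further application to G{\aa}rding vectors in \cite{C} is not revisited.

\section{Two examples}

This section illustrates the argument and is not needed later.

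\subsection{Band-limited functions}
Let $f\in L^2(\mathbb R)$ have spectrum in $[-\Omega,\Omega]$. Then
\[
  \sup_{|u|\le\epsilon}|f(x+u)-f(x)|\le\int_{-\epsilon}^{\epsilon}|f'(x+t)|\,dt ,
\]
and by the inequalities of Minkowski and Bernstein the right side has norm at most $2\epsilon\Omega\|f\|_2$. What matters is its form: it is an integral of translates of a derivative against a measure of mass $O(\epsilon)$. We shall find a bound of this form on every Lie group.

\subsection{The $(ax+b)$-group}
Let $(a,b)(a',b')=(aa',ab'+b)$, and put $e^{tX_1}=(e^t,0)$ and $e^{tX_2}=(1,t)$. Write $X_kh(y)$ for the derivative of $h(ye^{tX_k})$ at $t=0$. Apply \eqref{eq:1d} to $h$ in the direction $X_1$, and then to both $h$ and $X_1h$ in the direction $X_2$. The result is
\[
  |h(y)|\le\frac1{\epsilon^2}\int_0^\epsilon\!\!\int_0^\epsilon
  \bigl(|h|+\epsilon|X_1h|+\epsilon|X_2h|+\epsilon^2|X_2X_1h|\bigr)(ye^{t_1X_1}e^{t_2X_2})\,dt_2\,dt_1 .
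\]
In these coordinates $dt_1\,dt_2$ is the left Haar measure $a^{-2}da\,db$. So the right side is a mean over a small box at $y$. For all $y$ near $x$ these boxes lie in one slightly larger box at $x$, and the choice $h=f-f(x)$ bounds the oscillation of $f$ at $x$. In contrast with \cite[Lemma 2.2]{C}, the relation between $e^{t_1X_1}e^{t_2X_2}$ and $e^{t_2X_2}e^{t_1X_1}$ plays no role.

\section{Sampling in reproducing kernel Banach spaces}

\subsection{The spaces}\label{sec:spaces}
Let $G$ be a second countable Lie group of dimension $n\ge1$, with left Haar measure $d\mu(x)=dx$ and modular function $\Delta$. We work with Borel functions and write
\[
  \ell_xf(y)=f(x^{-1}y),\quad r_xf(y)=f(yx),\quad f^\vee(y)=f(y^{-1}),\quad
  f*g(x)=\int f(y)g(y^{-1}x)\,dy .
\]
Let $B$ be a Banach function space on $G$, with norm $\|\cdot\|$, in which convergence implies local convergence in measure. We assume that $B$ is solid: if $g\in B$ and $|f|\le|g|$ a.e., then $f\in B$ and $\|f\|\le\|g\|$. We also assume that every compact set $K$ has a constant $C_K$ with
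\begin{equation}\label{eq:mink}
  \sup_{x\in K}\|\ell_xf\|\le C_K\|f\|,\qquad
  \Bigl\|\int_K r_u|f|\,d\nu(u)\Bigr\|\le C_K\,\nu(K)\,\|f\|
\end{equation}
for all $f\in B$ and all finite positive measures $\nu$ on $K$. The second bound is right invariance combined with Minkowski's integral inequality. It holds for $L^p(G)$, $1\le p\le\infty$, and whenever right translation is continuous on $B$. Minkowski's inequality in $B$ is used in the proof of \cite[Theorem 3.5]{C} without being listed as a hypothesis, and Remark~\ref{rem:mink} shows that the theorem is false without it.

The kernel is a non-zero $\phi\in B$ with $\phi*\phi=\phi$ such that $f\mapsto\int f\phi^\vee\,d\mu$ is bounded on $B$. By solidity and left invariance,
\begin{equation}\label{eq:local}
  |f|*|\phi|(x)\le C_K'\|f\|\qquad(f\in B,\ x\in K).
\end{equation}
If $f_k\to f$ in $B$, it follows that $f_k*\phi\to f*\phi$ pointwise. Hence
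\[
  B_\phi=\{f\in B\mid f=f*\phi\}
\]
is closed in $B$. Each $f\in B_\phi$, including $\phi$, is identified with the everywhere defined function $f*\phi$. It is then locally bounded, and point evaluations are continuous.

\subsection{Frames, atoms and sequence spaces}\label{sec:seq}

\begin{definition}[\cite{Gr91}]
Let $E$ be a Banach space and $B^\#$ a Banach sequence space. Suppose that $a_i\in E^*$ and that $\|\{a_i(f)\}\|_{B^\#}$ is an equivalent norm on $E$. The $a_i$ form a \emph{Banach frame} if $f\mapsto\{a_i(f)\}$ has a bounded left inverse. Together with vectors $g_i\in E$ they form an \emph{atomic decomposition} if $f=\sum_ia_i(f)g_i$ for all $f\in E$.
\end{definition}

Both structures come from one observation. Let $A:E\to B^\#$ and $\Gamma:B^\#\to E$ be bounded, with $\Gamma\lambda=\sum_i\lambda_ig_i$, and suppose that $T=\Gamma A$ satisfies $\|I-T\|<1$. Then $T$ is invertible and
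\begin{equation}\label{eq:neumann}
  f=T^{-1}\Gamma(Af)=\Gamma(AT^{-1}f).
\end{equation}
So $A$ gives a Banach frame, and $AT^{-1}$ gives an atomic decomposition with atoms $g_i$.

Let $U$ be a compact neighbourhood of the identity $e$. A family $\{x_i\}$ is \emph{$U$-relatively separated} if the sets $x_iU$ cover $G$ and, for some $N$, each meets at most $N$ of them. In particular $1\le\sum_i1_{x_iU}\le N$. For an example, take a maximal family with the sets $x_iW$ disjoint, where $W$ is a neighbourhood of $e$ and $WW^{-1}\subseteq U$. A \emph{subordinate partition of unity} consists of functions $0\le\psi_i\le1_{x_iU}$ with $\sum_i\psi_i=1$. Following \cite{FG}, we let $B^\#$ be the space of sequences for which
\[
  \|\lambda\|_{B^\#}=\Bigl\|\sum_i|\lambda_i|1_{x_iU}\Bigr\|<\infty .
\]

If $C_c(G)$ is dense in $B$, the finite truncations of any $\lambda\in B^\#$ converge to $\lambda$. Indeed, approximate $H=\sum_i|\lambda_i|1_{x_iU}$ by $g\in C_c(G)$. A comparison of volumes shows that only finitely many $x_iU$ meet the support of $g$, and the rest of the sum is at most $|H-g|$. In this case, therefore, every series $\Gamma\lambda$ as above converges in norm.

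\subsection{Local oscillations}
Fix a basis $X_1,\dots,X_n$ of the Lie algebra of $G$ and put
\[
  \tau(t)=e^{t_1X_1}\cdots e^{t_nX_n},\qquad U_\epsilon=\tau([-\epsilon,\epsilon]^n).
\]
Near $0$ the map $\tau$ is a chart. In it, Haar measure has a smooth positive density, and the coordinates of $\tau(s)^{-1}\tau(t)$ are smooth and vanish at $s=t=0$. So there are $\kappa\ge1$ and $0<\epsilon_0\le1$ such that $\tau$ is injective on $[-\kappa\epsilon_0,\kappa\epsilon_0]^n$ and, for $\epsilon\le\epsilon_0$,
\begin{equation}\label{eq:chart}
  U_\epsilon^{-1}U_\epsilon\subseteq U_{\kappa\epsilon},\qquad
  \kappa^{-1}dt\le d\mu(\tau(t))\le\kappa\,dt\quad\text{on }[-\kappa\epsilon,\kappa\epsilon]^n .
\end{equation}
From now on $0<\epsilon\le\epsilon_0$, and $C$ denotes constants that do not depend on $\epsilon$, on $f$ or on the sampling points.

Let $R(X)f(x)$ and $L(X)f(x)$ be the derivatives at $t=0$ of $f(xe^{tX})$ and $f(e^{tX}x)$. For a subset $J=\{j_1<\dots<j_m\}$ of $\{1,\dots,n\}$ put
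\[
  R^J=R(X_{j_m})\cdots R(X_{j_1}),\qquad D_rf=\sum_{J\ne\emptyset}|R^Jf| ,
\]
with $R^\emptyset f=f$. Define $L^J$ and $D_l$ in the same way. Whenever we use these derivatives we assume that they exist at every point; they need not be continuous. The local oscillations are
\[
  M_r^\epsilon f(x)=\sup_{u\in U_\epsilon}|f(xu^{-1})-f(x)|,\qquad
  M_l^\epsilon f(x)=\sup_{u\in U_\epsilon}|f(ux)-f(x)| .
\]
They are Haar measurable, because their superlevel sets are projections of Borel sets.

\begin{lemma}\label{lem:main}
There is a positive measure $\nu_\epsilon$ on $U_{\kappa\epsilon}$, of mass at most $C\epsilon$ and independent of $f$ and $x$, such that
\[
  M_r^\epsilon f(x)\le\int D_rf(xu)\,d\nu_\epsilon(u),\qquad
  M_l^\epsilon f(x)\le\int D_lf(u^{-1}x)\,d\nu_\epsilon(u).
\]
\end{lemma}

\begin{proof}
An everywhere differentiable function $g$ of one variable satisfies $|g(b)-g(a)|\le\int_a^b|g'|$ by the fundamental theorem of calculus \cite[Theorem 7.21]{Ru}. Averaging $|g(0)|\le|g(t)|+\int_0^\epsilon|g'|$ over $t\in[0,\epsilon]$ gives \eqref{eq:1d}.

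Fix $x$, and put $h=f-f(x)$ and $H_k=\sum_{J\subseteq\{1,\dots,k\}}\epsilon^{|J|}|R^Jh|$. Applying \eqref{eq:1d} to each term of $H_{k-1}$ in the direction $X_k$ gives
\[
  H_{k-1}(y)\le\frac1\epsilon\int_0^\epsilon H_k(ye^{tX_k})\,dt\qquad(y\in G).
\]
Since $H_0=|h|$, these $n$ inequalities combine to
\[
  |f(y)-f(x)|\le\epsilon^{-n}\int_{[0,\epsilon]^n}H_n(y\tau(t))\,dt .
\]
If $y\in xU_\epsilon^{-1}$, then $yU_\epsilon\subseteq xU_{\kappa\epsilon}$. So \eqref{eq:chart} and the left invariance of $\mu$ yield
\begin{equation}\label{eq:mean}
  M_r^\epsilon f(x)\le\kappa\epsilon^{-n}\int_{xU_{\kappa\epsilon}}H_n\,d\mu
  \le\kappa^2\epsilon^{-n}\int_{[-\kappa\epsilon,\kappa\epsilon]^n}H_n(x\tau(t))\,dt .
\end{equation}
Now $H_n\le\epsilon D_rf+|f-f(x)|$. Passing from $x$ to $x\tau(t)$ one factor at a time, we get
\[
  H_n(x\tau(t))\le\epsilon D_rf(x\tau(t))
  +\sum_{k=1}^n\int_{-\kappa\epsilon}^{\kappa\epsilon}D_rf\bigl(x\tau(t_1,\dots,t_{k-1},s,0,\dots,0)\bigr)\,ds .
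\]
Substituted in \eqref{eq:mean}, this is the first assertion, with a measure of mass $\kappa^2(2\kappa)^n(1+2n\kappa)\epsilon$. The second is the first applied to $f^\vee$ at $x^{-1}$, since $M_r^\epsilon(f^\vee)=(M_l^\epsilon f)^\vee$ and $D_r(f^\vee)=(D_lf)^\vee$.
\end{proof}

The following are the smoothness conditions of \cite{C}, restricted to the derivatives that occur in the lemma.
\begin{itemize}
\item[(H1)] $\|R^Jf\|\le C\|f\|$ for all $f\in B_\phi$ and all $J\neq\emptyset$.
\item[(H2)] $\bigl\||f|*|R^J\phi|\bigr\|\le C\|f\|$ for all $f\in B_\phi$ and all $J\neq\emptyset$.
\item[(H3)] $\bigl\||f|*|L^J\phi|\bigr\|\le C\|f\|$ for all $f\in B$ and all $J$, including $J=\emptyset$.
\end{itemize}

\begin{theorem}\label{thm:osc}
\leavevmode
\begin{enumerate}
\item If $R^Jf\in B$ for all $J\ne\emptyset$, then $\|M_r^\epsilon f\|\le C\epsilon\sum_{J\ne\emptyset}\|R^Jf\|$.
\item Under {\rm(H1)} or {\rm(H2)}, $\|M_r^\epsilon f\|\le C\epsilon\|f\|$ for all $f\in B_\phi$.
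\item Under {\rm(H3)}, $\bigl\||f|*M_l^\epsilon\phi\bigr\|\le C\epsilon\|f\|$ for all $f\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the measures $\nu_\epsilon$ are carried by the compact set $U_{\kappa\epsilon_0}$. So (a) follows from Lemma~\ref{lem:main} and \eqref{eq:mink}, and it implies (b) under (H1). For the remaining cases apply the lemma to $\phi$ and use Tonelli's theorem:
\begin{align*}
  M_r^\epsilon f\le|f|*M_r^\epsilon\phi&\le\int r_u\bigl(|f|*D_r\phi\bigr)\,d\nu_\epsilon(u)&&(f\in B_\phi),\\
  |f|*M_l^\epsilon\phi&\le\Bigl(\int\Delta(u)^{-1}r_{u^{-1}}|f|\,d\nu_\epsilon(u)\Bigr)*D_l\phi&&(f\in B).
\end{align*}
Now use \eqref{eq:mink} together with (H2) and (H3), respectively.
\end{proof}

\begin{remark}\label{rem:mink}
Part (a) fails if $B$ is only solid and translation invariant. On $\mathbb R$, let $B$ consist of the functions $h$ with finite norm $\sup_x\int_x^{x+1}|h|$ such that $\int_x^{x+1}\min(|h|,1)\to0$ as $|x|\to\infty$. Take $\beta\in C_c^\infty(0,1)$ with maximum $1$, and let $f(x)=\sum_{k\ge1}\beta(k(x-k))$. Then $f,f'\in B$. But $M_r^\epsilon f\ge1$ on $[k-\epsilon/2,k]$ for all large $k$, so $M_r^\epsilon f\notin B$.
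\end{remark}

\subsection{Sampling and reconstruction}\label{sec:sampling}
In this subsection $U=U_\epsilon$, the family $\{x_i\}$ is any $U$-relatively separated family, and $\{\psi_i\}$ is any subordinate partition of unity. How small $\epsilon$ must be does not depend on these choices. The next statement is the main theorem.

\begin{theorem}\label{thm:sampling}
Assume {\rm(H1)} or {\rm(H2)}, or more generally that $\|M_r^\epsilon f\|\le\eta_\epsilon\|f\|$ on $B_\phi$ with $\eta_\epsilon\to0$ as $\epsilon\to0$. The following hold for all small $\epsilon$.
\begin{enumerate}
\item We have $\eta_\epsilon<1$ and, for all $f\in B_\phi$,
\[
  (1-\eta_\epsilon)\|f\|\le\|\{f(x_i)\}\|_{B^\#}\le N(1+\eta_\epsilon)\|f\| .
\]
\item If $Pf=f*\phi$ is bounded from $B$ into $B_\phi$, then
\[
  T_1f=\sum_if(x_i)\,\psi_i*\phi
\]
is invertible on $B_\phi$, and the evaluations at the points $x_i$ form a Banach frame. The series converges pointwise, and in norm if $C_c(G)$ is dense in $B$.
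\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:osc}, either of (H1) and (H2) allows us to take $\eta_\epsilon=C\epsilon$. On $x_iU$ we have $|f-f(x_i)|\le M_r^\epsilon f$. Hence
\begin{equation}\label{eq:step}
  \Bigl|f-\sum_if(x_i)\psi_i\Bigr|\le M_r^\epsilon f,\qquad
  |f|-M_r^\epsilon f\le\sum_i|f(x_i)|1_{x_iU}\le N\bigl(|f|+M_r^\epsilon f\bigr).
\end{equation}
The second pair of inequalities proves (a).

For (b), let $Af=\{f(x_i)\}$ and $\Gamma\lambda=P\sum_i\lambda_i\psi_i$. Both maps are bounded, and $\Gamma\lambda=\sum_i\lambda_i\psi_i*\phi$ pointwise by \eqref{eq:local} and dominated convergence. Thus $T_1=\Gamma A$, and by \eqref{eq:step}
\begin{equation}\label{eq:T1}
  \|f-T_1f\|=\Bigl\|P\Bigl(f-\sum_if(x_i)\psi_i\Bigr)\Bigr\|\le\|P\|\,\eta_\epsilon\|f\| .
\end{equation}
For small $\epsilon$ we may apply \eqref{eq:neumann}.
\end{proof}

\begin{remark}\label{rem:range}
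In \cite{C} the operator $P$ is assumed bounded on $B$, and the inclusion $P(B)\subseteq B_\phi$ is taken for granted. This inclusion is indeed automatic, so the hypothesis in (b) is the same as there. To see this, fix $f\in B$ and $x\in G$, and for Borel sets $E$ put
\[
  m(E)=\int P(1_Ef)(y)\,\phi(y^{-1}x)\,dy .
\]
If the integral is restricted to a compact set, the result is countably additive in $E$, since $|f|*|\phi|$ and $\phi$ are locally bounded. Thus $m$ is the setwise limit of a sequence of complex measures, and such a limit is countably additive by Nikod\'ym's theorem \cite[III.7.4]{DuS}. If $E$ is relatively compact and $f$ is bounded on $E$, Fubini's theorem applies, because $|\phi|*|\phi|$ is locally bounded. It gives $m(E)=\int_Ef(z)\phi(z^{-1}x)\,dz$. A countable partition of $G$ into such sets yields $P^2f(x)=Pf(x)$.
\end{remark}

Left derivatives of the kernel allow us to use its translates as atoms.

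\begin{theorem}\label{thm:atomic}
Assume {\rm(H3)}, and put $a_i(f)=\int f\psi_i\,d\mu$ and $c_i=\int\psi_i\,d\mu$. The following hold for all small $\epsilon$.
\begin{enumerate}
\item The operator $T_2f=\sum_ia_i(f)\ell_{x_i}\phi$ is invertible on $B_\phi$, and $\{a_i(T_2^{-1}f),\ell_{x_i}\phi\}$ is an atomic decomposition.
\item If the hypothesis of Theorem~\ref{thm:sampling} also holds, then $T_3f=\sum_ic_if(x_i)\ell_{x_i}\phi$ is invertible on $B_\phi$. Moreover $\{c_i(T_3^{-1}f)(x_i),\ell_{x_i}\phi\}$ is an atomic decomposition, and the functionals $f\mapsto c_if(x_i)$ form a Banach frame.
\end{enumerate}
The series converge pointwise, and in norm if $C_c(G)$ is dense in $B$.
\end{theorem}

\begin{proof}
For $y\in x_iU$ we have
\begin{equation}\label{eq:left}
  |\phi(x_i^{-1}x)-\phi(y^{-1}x)|\le M_l^\epsilon\phi(y^{-1}x).
\end{equation}
Let $\lambda\in B^\#$. Averaging \eqref{eq:left} over $y\in x_iU$ and summing gives
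\[
  F:=\sum_i|\lambda_i|\,|\ell_{x_i}\phi|
  \le\mu(U)^{-1}\Bigl(\sum_i|\lambda_i|1_{x_iU}\Bigr)*\bigl(|\phi|+M_l^\epsilon\phi\bigr).
\]
By (H3) and Theorem~\ref{thm:osc}(c), $\|F\|\le C\mu(U)^{-1}\|\lambda\|_{B^\#}$. Since $\phi=\phi*\phi$, we also have $F\le F*|\phi|<\infty$ everywhere. Thus $\Gamma\lambda=\sum_i\lambda_i\ell_{x_i}\phi$ converges at every point, and $\Gamma\lambda*\phi=\Gamma\lambda$ by dominated convergence. So $\Gamma:B^\#\to B_\phi$ is bounded.

The two coefficient maps from $B_\phi$ to $B^\#$ are bounded as well. For $\{a_i(f)\}$ this follows from \eqref{eq:mink} and
\[
  \sum_i|a_i(f)|1_{x_iU}\le\int_{U^{-1}U}r_u|f|\,du .
\]
For $\{c_if(x_i)\}$ it follows from Theorem~\ref{thm:sampling}(a), as $c_i\le\mu(U)$.

By \eqref{eq:neumann} it remains to show that $T_2$ and $T_3$ are close to the identity. Let $h_i$ be either $f\psi_i$ or $f(x_i)\psi_i$. Multiply \eqref{eq:left} by $|h_i(y)|$, integrate and sum to get
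\[
  \Bigl|\sum_i\Bigl(\int h_i\,d\mu\Bigr)\ell_{x_i}\phi-\Bigl(\sum_ih_i\Bigr)*\phi\Bigr|
  \le\Bigl(\sum_i|h_i|\Bigr)*M_l^\epsilon\phi .
\]
By Theorem~\ref{thm:osc}(c), the first choice gives $\|T_2f-f\|\le C\epsilon\|f\|$. For the second choice $\sum_i|h_i|\le|f|+M_r^\epsilon f$, so $\|T_3f-T_1f\|\le C\epsilon(1+\eta_\epsilon)\|f\|$. Finally $P$ is bounded on $B$ by (H3), so \eqref{eq:T1} holds and completes the proof.
\end{proof}

\section{Coorbit spaces}

\subsection{The setting}
Let $\pi$ be a continuous representation of $G$ on a Fr\'echet space $S$ that is continuously and weak$^*$ densely embedded in its conjugate dual $S^*$. Let $\pi^*$ be the contragredient representation. For $u\in S$ and $v\in S^*$ put $W_u(v)(x)=\dup{v}{\pi(x)u}$, and define
\[
  \Co_S^uB=\{v\in S^*\mid W_u(v)\in B\},\qquad\|v\|=\|W_u(v)\| .
\]
We fix a cyclic vector $u$ for which $\phi=W_u(u)$ is a kernel as in Section~\ref{sec:spaces} and $W_u$ is an isometric isomorphism of $\Co_S^uB$ onto $B_\phi$. This is the setting of \cite[Section 4]{C}, where the isomorphism is supplied by the coorbit construction of Christensen and \'Olafsson \cite{CO1}.

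\subsection{Sampling the wavelet transform}
For $w\in S$, let $\pi(X)w$ denote the vector in $S$, if there is one, such that $\dup{v}{\pi(X)w}=\frac{d}{dt}\big|_{t=0}\dup{v}{\pi(e^{tX})w}$ for all $v\in S^*$.

\begin{assumption}\label{as}
For every non-empty $J=\{j_1<\dots<j_m\}$ the vector $u_J=\pi(X_{j_m})\cdots\pi(X_{j_1})u$ exists, and $\phi_J=W_{u_J}(u)$ has the following properties.
\begin{itemize}
\item[(D1)] There is $c_J\ne0$ with $W_u(v)*\phi_J=c_JW_{u_J}(v)$ for all $v\in S$.
\item[(D2)] The map $v\mapsto(W_u(v)*\phi_J)(e)$ is defined and weak$^*$ continuous on $S^*$.
\item[(D3)] Convolution with $\phi_J$ is bounded from $B_\phi$ to $B$.
\end{itemize}
\end{assumption}

\begin{theorem}
Under Assumption~\ref{as}, for all small $\epsilon$ and every $U_\epsilon$-relatively separated family $\{x_i\}$, the expression $\|\{\dup{v}{\pi(x_i)u}\}\|_{B^\#}$ is an equivalent norm on $\Co_S^uB$. If convolution with $\phi$ is bounded on $B$, then the vectors $\pi(x_i)u$ form a Banach frame, and for every subordinate partition of unity
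\[
  v=W_u^{-1}T_1^{-1}\Bigl(\sum_i\dup{v}{\pi(x_i)u}\,\psi_i*\phi\Bigr).
\]
\end{theorem}

\begin{proof}
By (D2) and density, the identity in (D1) holds at $e$ for all $v\in S^*$. Replacing $v$ by $\pi^*(x^{-1})v$ shows that it holds at every $x$. Therefore
\[
  R^JW_u(v)=W_{u_J}(v)=c_J^{-1}W_u(v)*\phi_J ,
\]
and (D3) gives (H1). Now apply Theorem~\ref{thm:sampling} and Remark~\ref{rem:range}.
\end{proof}

\end{document}
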